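\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\ket}[1]{\left\vert#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right\vert}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\TrM}{{\rm Tr}_M}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The incoherent swap collision model: exact divisibility beyond the memory time}
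\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciccarello and Giovannetti [2013 {\it Phys.~Scr.} {\bf T153} 014010] showed that the collision model with incoherent swaps yields, at any temperature, a completely positive evolution from the initial time, when system and bath are uncorrelated. Here, we prove complete positivity from every later time. If the rate $\Gamma$ of memory loss exceeds a fixed multiple of the coupling strength, the exact propagator over any interval longer than a fixed multiple of $1/\Gamma$ is a quantum channel. The constants depend only on the dimensions of the system and of one ancilla. We then consider any finite damped memory with a full-rank steady state. The same property holds for all weakly coupled systems if and only if only multiples of the identity commute with all the jump operators of the memory. Jaynes-Cummings couplings show that the time scale $1/\Gamma$ is optimal and that its prefactor must grow with the dimension.
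\end{abstract}

\maketitle

\section{Introduction}

An open quantum system that is initially uncorrelated with its environment evolves under a completely positive and trace preserving (CPT) dynamical map $\Lambda(t)$ \cite{petruccione}. The propagator between two later times,
\begin{equation}\label{prop}
\cV(t+\Delta,t)=\Lambda(t+\Delta)\Lambda(t)^{-1},
\end{equation}
need not be completely positive (CP), because correlations have formed by time $t$. If it is CP for all $t,\Delta\ge0$, the dynamics is called CP-divisible. This is a standard definition of quantum Markovianity \cite{RHP}, and it excludes any backflow of information \cite{BLP}. One expects a weakly coupled environment to look Markovian when the time resolution is coarser than its memory time. This expectation is usually supported only by approximate master equations (MEs).

Collision models (CMs) \cite{review} allow one to pose the question exactly. Ciccarello, Palma and Giovannetti \cite{CPG} gave a bath of ancillas a memory time $1/\Gamma$ by means of incoherent swaps between neighbours. They obtained a memory-kernel ME whose solution is always CPT and becomes a semigroup as $\Gamma\to\infty$. Ciccarello and Giovannetti \cite{CG} extended it to finite temperature and solved it for a Jaynes-Cummings (JC) coupling. Much larger classes of CPT memory-kernel MEs, and Markovian embeddings of such equations, have since been found \cite{vacchini,budini,LCP,CK}. These guarantees concern $\Lambda(t)$, that is, the case $t=0$ of Eq.~(\ref{prop}).

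Less is known for $t>0$. Some solvable qubit models become CP-divisible at a finite damping rate of the memory \cite{pang}, and the effect of coarse graining has been studied in a particular CM \cite{bernardes}. For a general strongly damped memory, adiabatic elimination gives a Lindblad equation at second order in the coupling. Azouit {\it et al.} \cite{azouit} conjectured that this persists to all orders in a suitable parametrization. Tokieda {\it et al.} \cite{tokieda} refuted the conjecture, and showed that the exact late-time propagator can fail to be positive at arbitrarily weak coupling (see also \cite{burgarth,grigoletto}). Coarse graining in time is known to restore complete positivity of second-order MEs \cite{coarse}, and properties that propagators acquire after a long enough delay are studied in \cite{eventual}. We know of no general result that makes the {\it exact} propagator CP on the scale of the memory time. An additive error bound of fixed order cannot do so, since the Choi matrix of $\cV$ can have eigenvalues that vanish or are of very high order in the coupling.

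This paper has two aims. The first is to prove such a result for the model of \cite{CPG,CG}, for every form of the coupling and every temperature. We bound $\cV(t+\Delta,t)-\Lambda(\Delta)$ by a small multiple of $\Lambda(\Delta)$ itself in the CP order, which controls all Choi eigenvalues, however small. The second is to find which other finite memories behave in the same way. For those with a full-rank steady state we obtain a necessary and sufficient condition.

Section \ref{review} recalls the model and states the main result. Section \ref{ineq} derives two differential inequalities, and Section \ref{proof} uses them to prove the result. Section \ref{other} treats other memories. Section \ref{JC} tests the sharpness of the bounds on JC couplings, and Section \ref{conc} concludes.

\section{Review of the collision model and main result}\label{review}

A $d$-dimensional system $S$ collides in turn with $d_A$-dimensional ancillas, each prepared in a state $\eta$. Every collision lasts $t_c$ and is generated by a Hamiltonian $H$, which includes any free terms. Between two collisions, the outgoing ancilla is swapped with the incoming one with probability $e^{-\Gamma t_c}$. For $t_c\to0$, the solution $\rho(t)=\Lambda(t)\rho_0$ of the ME of \cite{CPG,CG} is determined by
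\begin{equation}\label{ME}
\Lambda(t)=e^{-\Gamma t}\cE(t)+\Gamma\int_0^t ds\,e^{-\Gamma s}\cE(s)\Lambda(t-s),
\end{equation}
where $\cE(t)\rho=\TrM[e^{-iHt}(\rho\otimes\eta)e^{iHt}]$. Here $M$, the {\it memory}, is the ancilla currently in contact with $S$. Differentiating Eq.~(\ref{ME}) gives the integro-differential form used in \cite{CG}.

Let $\iota\rho=\rho\otimes\eta$, and let $\cI$ be the identity map. A failed swap resets $M$ to $\eta$, so that \cite{budini,LCP}
\begin{equation}\label{embed}
\Lambda(t)=\TrM\,\cF(t)\,\iota,\qquad \cF(t)=e^{\cL t},\qquad \cL=\Gamma\cD+\cH,
\end{equation}
with $\cD=\iota\TrM-\cI$ and $\cH=-i[H,\cdot\,]$. Indeed, Duhamel's formula for $\cF(t)$, with $\Gamma\iota\TrM$ as the perturbation, gives Eq.~(\ref{ME}).

We write $\Phi\preceq\Psi$ when $\Psi-\Phi$ is CP, that is, when its Choi matrix is positive semidefinite.

\begin{theorem}\label{main}
There is a constant $c_*$, depending only on $d$ and $d_A$, with the following property. Let $\eta$ be any ancilla state, let $\|H\|\le g$, and let $\Gamma,\Delta>0$ satisfy
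\begin{equation}\label{theta}
\theta:=\left[c_*\left(\frac{g}{\Gamma}+\frac{1}{\Gamma\Delta}\right)\right]^{1/2}\le1 .
\end{equation}
Then, for all $t\ge0$, $\Lambda(t)$ is invertible and
\begin{equation}\label{result}
(1-\theta)\,\Lambda(\Delta)\preceq\cV(t+\Delta,t)\preceq(1+\theta)\,\Lambda(\Delta).
\end{equation}
In particular, if $\Gamma\ge2c_*g$, then $\cV(t+\Delta,t)$ is CPT for all $t\ge0$ and all $\Delta\ge2c_*/\Gamma$.
\end{theorem}

Thus, on any time grid with spacing at least $2c_*/\Gamma$, the dynamics is exactly a product of channels. It is reproduced by a memoryless CM with step-dependent collisions. The trace distance between two evolving states, with or without a reference system, never shows a net increase over such an interval. Note that $2c_*/\Gamma$ is shorter than the dissipative time scale $\Gamma/g^2$ by a factor of order $(g/\Gamma)^2$.

We handle temperature by the purification of \cite{CG}. Adding an idle copy of each ancilla makes $\eta$ pure and changes neither $\Lambda(t)$ nor $\|H\|$. After a change of basis, we may therefore take $M$ of dimension $d_A^2$ and $\eta=\ket{0}\!\bra{0}$. The generator $\cD$ is then the same at all temperatures, with jump operators $L_k=\ket{0}\!\bra{k}$, $k=0,\dots,d_A^2-1$.

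The order $\preceq$ is preserved by composition with a CP map on either side. We need two more facts about it. With $\Ad_X=X\,\cdot\,X^\dagger$, expanding $\Ad_{\sqrt aX\pm Y/\sqrt a}\succeq0$ gives
\begin{equation}\label{CS}
\pm(\Ad_{X+Y}-\Ad_X)\preceq a\,\Ad_X+(1+1/a)\,\Ad_Y\qquad(a>0).
\end{equation}
Moreover,
\begin{equation}\label{product}
\pm\Phi_1\preceq\cY_1,\quad\pm\Phi_2\preceq\cY_2\quad\Longrightarrow\quad\pm\Phi_1\Phi_2\preceq\cY_1\cY_2,
\end{equation}
because $2(\cY_1\cY_2\pm\Phi_1\Phi_2)=(\cY_1+\Phi_1)(\cY_2\pm\Phi_2)+(\cY_1-\Phi_1)(\cY_2\mp\Phi_2)$.

\section{Two differential inequalities}\label{ineq}

From now on we set $\Gamma=1$ and $\epsilon=g/\Gamma$. With Section \ref{other} in mind, we allow general Lindblad generators in Eq.~(\ref{embed}):
\begin{equation}\label{general}
\cD X=\sum_aL_aXL_a^\dagger+GX+XG^\dagger,\qquad \cH X=\cJ X+RX+XR^\dagger .
\end{equation}
The generator $\cD$ acts on the finite-dimensional memory and is {\it relaxing}, meaning that $e^{\cD t}\to\iota\TrM$. Its zero eigenvalue is then semisimple, and its other eigenvalues have real part at most $-2\gamma$ for some $\gamma>0$. The generator $\cH$ acts on $SM$, with $\cJ$ CP and $\|R\|\le\epsilon$. Trace preservation gives $\cJ=O(\epsilon)$. In the swap model, $G=-1/2$, $R=-iH$ and $\cJ=0$.

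Let $\Pi$ project onto the support of $\eta$. In the two cases we use, the swap model and $\eta$ of full rank, this support is clearly invariant under $G$ and the $L_a$. The letter $C$ denotes constants that depend only on $\cD$ and $d$. All $O(\epsilon)$ bounds and all smallness thresholds in Sections \ref{ineq} and \ref{proof} are uniform in the same sense.

We first need a version of Markov's inequality for polynomials \cite{borwein} that applies to solutions of linear differential equations.

\begin{lemma}\label{ode}
Let $f(t)$, $t\ge0$, take values in a finite-dimensional normed space and solve $p(d/dt)f=0$, where $p$ is monic, has degree at most $n$, and has roots of modulus at most $b$. Put $m(t)=\max_{[0,t]}\|f\|$. The following hold with $C$ depending only on $n$, $b$ and $\gamma$, and not on the norm.

(i) $\|f^{(k)}(t)\|\le Cm(1)$ for $0\le t\le1$ and $k\le n$.

(ii) If all roots have real part at most $-\gamma$, then $\|f(t)\|\le Ce^{-\gamma t/2}m(1)$.

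(iii) If each root has either real part at most $-\gamma$ or modulus at most $\mu\le\min(1,\gamma/2)$, then $\|\dot f(t)\|\le C(\mu+1/t)\,m(t)$ for $t\ge1$.
\end{lemma}

{\it Proof.} By applying linear functionals of unit norm, we may take $f$ scalar.

For (i), the pairs formed by $p$ and by initial data of unit length make up a compact set. On it, $m(1)$ is continuous and positive, and $\max_{[0,1]}|f^{(k)}|$ is continuous.

For (ii), the companion matrices $A$ of the allowed $p$ form a compact set. Cauchy's formula gives $\|e^{At}\|\le Ce^{-\gamma t/2}$, and (i) bounds the initial data.

For (iii), put $\ell=\min(t,1/\mu)\ge1$ and translate $[t-\ell,t]$ to $[0,\ell]$. Factor $p=p_1p_2$, with the roots of modulus at most $\mu$ in $p_1$, and split $f=f_1+f_2$ accordingly. Then $f_2=r(d/dt)f$, where $r$ is the polynomial of degree below that of $p$ with $r\equiv0$ mod $p_1$ and $r\equiv1$ mod $p_2$. Its coefficients are bounded, since the two sets of roots are at least $\gamma/2$ apart. By (i) and (ii), $|f_2(s)|+|\dot f_2(s)|\le Ce^{-\gamma s/2}m(t)$. Hence $|f_1|\le Cm(t)$ on $[0,\ell]$. The function $x\mapsto f_1(\ell x)$ has characteristic roots of modulus at most one, so (i) gives $|\dot f_1(\ell)|\le Cm(t)/\ell$. Finally, $e^{-\gamma\ell/2}\le C/\ell$ and $1/\ell\le\mu+1/t$. \hfill$\square$

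\medskip
We apply the lemma to families of CP maps $\Psi(t)$ with $\dot\Psi\succeq0$. The expectation value $f(t)$ of the Choi matrix of $\Psi(t)$ in any vector is then nonnegative and nondecreasing, so that $m(t)=f(t)$. A bound on $\dot f$ in terms of $f$, valid for every vector, is an inequality in the CP order.

The first family is $\cF(t)\Ad_{e^{-Zt}}$, with $Z=G+R$. It obeys a linear equation with bounded constant coefficients, and its derivative is $\cF(t)(\sum_a\Ad_{L_a}+\cJ)\Ad_{e^{-Zt}}\succeq0$. By Lemma \ref{ode}(i) on $[t-1,t]$, the derivative is at most $C$ times the family itself for $t\ge1$. This bound and its integrated form give
\begin{eqnarray}
\cF(t)\,\Ad_{L_a}\preceq C\cF(t)\qquad(t\ge1),\label{fast}\\
\cF(1)\,\Ad_{e^{Zs}}\preceq\cF(1+s)\preceq e^{Cs}\cF(1)\,\Ad_{e^{Zs}}\qquad(s\ge0).\label{fastint}
\end{eqnarray}

The second family is designed to grow {\it slowly}. We look for operators $W$ on $SM$ and $K$ on $S$ such that
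\begin{equation}\label{dress}
\cD(W\eta)+RW\eta=W\eta K,\qquad\TrM(W\eta)=1 .
\end{equation}
Write $W\eta=\eta+Y$, with $Y=Y\Pi$ and $\TrM Y=0$. The generator $\cD$ preserves the space of such $Y$ and is invertible on it. Equation (\ref{dress}) becomes
\begin{equation}
Y=\cD^{-1}\left[(\eta+Y)K-R(\eta+Y)\right],\qquad K=\TrM[R(\eta+Y)].
\end{equation}
For small $\epsilon$ the right-hand side is a contraction of the unit ball. Hence a solution exists, with $W=1+O(\epsilon)$ and $K=O(\epsilon)$.

For any $\sigma$, direct expansion gives a form of Lindblad's dissipation identity \cite{lindblad},
\begin{equation}\label{diss}
\fl\cD(W\sigma W^\dagger)=\cD(W\sigma)W^\dagger+W\cD(\sigma W^\dagger)-W\cD(\sigma)W^\dagger+\sum_a[L_a,W]\,\sigma\,[L_a,W]^\dagger .
\end{equation}
Define $\cW=\Ad_W\iota$ and $\cK\rho=K\rho+\rho K^\dagger$. On maps $\Phi$ from $S$ to $SM$, define
\begin{equation}
\cG\Phi=\cL\Phi-\Phi\cK,\qquad\mbox{so that}\qquad e^{\cG t}\Phi=\cF(t)\,\Phi\,\Ad_{e^{-Kt}} .
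\end{equation}
We take $\sigma=\rho\otimes\eta$ in Eq.~(\ref{diss}). Then $\cD\sigma=0$, and Eq.~(\ref{dress}) gives $\cD(W\sigma)+RW\sigma=W(K\rho\otimes\eta)$. Therefore
\begin{equation}\label{N}
\cG\cW=\cN:=\sum_a\Ad_{[L_a,W]}\,\iota+\cJ\cW\succeq0 ,
\end{equation}
and the family $e^{\cG t}\cW$ is CP and increasing.

The operator $\cG$ differs from $\Phi\mapsto\cD\Phi$ by $O(\epsilon)$, and $\|(z-\cD)^{-1}\|\le C/|z|$ for ${\rm Re}\,z\ge-\gamma$. Every eigenvalue of $\cG$ thus has either real part at most $-\gamma$ or modulus at most $C\epsilon$. Fix $\Delta\ge1$. Lemma \ref{ode}(iii) gives $e^{\cG t}\cN\preceq\kappa\,e^{\cG t}\cW$ for $t\ge\Delta$, where
\begin{equation}\label{kappa}
\kappa=C_1(\epsilon+1/\Delta)
\end{equation}
and $C_1$ depends only on $\cD$ and $d$. We compose this bound and its integrated form with $\Ad_{e^{K\Delta}}$ on the right, and obtain
\begin{eqnarray}
\cF(\Delta)\,\cN\preceq\kappa\,\cF(\Delta)\,\cW,\label{slow}\\
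\cF(\Delta+s)\,\cW\,\Ad_{e^{-Ks}}\preceq e^{\kappa s}\cF(\Delta)\,\cW\qquad(s\ge0).\label{slowint}
\end{eqnarray}

\section{Complete positivity of the propagator}\label{proof}

We now take $\kappa$ small. The specific form of the swap model enters only through the two bounds
\begin{eqnarray}
\cF(\Delta)\,\iota\TrM\preceq C\cF(\Delta),\label{M1}\\
\cF(\Delta)\,\Ad_{1-W}\,\iota\preceq C\kappa\,\cF(\Delta)\,\cW.\label{M2}
\end{eqnarray}
The first follows from Eq.~(\ref{fast}), because $\iota\TrM=\sum_k\Ad_{L_k}$. For the second, note that $L_0=\Pi$ and that $\Pi W\Pi=\Pi$ by Eq.~(\ref{dress}). Thus $(1-W)\Pi=[L_0,W]\Pi$. It follows that $\Ad_{1-W}\iota\preceq\cN$, and Eq.~(\ref{slow}) applies.

For a Hermiticity-preserving map $\Phi$ from $S$ to $SM$, define
\begin{equation}\label{norm}
\fl\|\Phi\|_\Delta=\inf\{x\ge0:\ \pm\Phi\preceq\cY\ \mbox{and}\ \cF(\Delta)\cY\preceq x\,\cF(\Delta)\cW\ \mbox{for some CP map}\ \cY\}.
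\end{equation}
This quantity is homogeneous and subadditive, so the maps on which it is finite form a real vector space $\mathbb{V}$. Since $\cF(\Delta)$ preserves the trace, the Choi matrix of $\cY$ in Eq.~(\ref{norm}) has trace at most $Cx$. Hence $\|\Phi\|\le C\|\Phi\|_\Delta$, and $\|\cdot\|_\Delta$ is a norm on $\mathbb{V}$. We have $\|\cW\|_\Delta\le1$ and, by Eq.~(\ref{slow}), $\|\cN\|_\Delta\le\kappa$. We need three further estimates.

First, Eq.~(\ref{CS}) with $X=W$, $Y=1-W$ and $a=\sqrt\kappa$, together with Eq.~(\ref{M2}), gives
\begin{equation}\label{close}
\|\iota-\cW\|_\Delta\le C\sqrt\kappa .
\end{equation}
For small $\kappa$, this implies $\|\iota\|_\Delta\le2$ and
\begin{equation}\label{two}
\cF(\Delta)\,\cW\preceq2\,\cF(\Delta)\,\iota .
\end{equation}

Second, let $\cY$ and $x$ be as in Eq.~(\ref{norm}). For $s\ge0$ we have $\pm e^{\cG s}\Phi\preceq e^{\cG s}\cY$. By Eq.~(\ref{slowint}),
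\[
\cF(\Delta)\,e^{\cG s}\cY\preceq x\,\cF(\Delta+s)\,\cW\,\Ad_{e^{-Ks}}\preceq xe^{\kappa s}\cF(\Delta)\,\cW .
\]
Hence $\|e^{\cG s}\Phi\|_\Delta\le e^{\kappa s}\|\Phi\|_\Delta$. Lemma \ref{ode}(i), used in the norm $\|\cdot\|_\Delta$, bounds the derivative at $s=0$. Since $\cG\iota=\cN+\cG(\iota-\cW)$, we get
\begin{equation}\label{Gbound}
\|\cG\Phi\|_\Delta\le C\|\Phi\|_\Delta,\qquad\|\cG\iota\|_\Delta\le C\sqrt\kappa .
\end{equation}

Third, let $\cY_j$ and $x_j$ be as in Eq.~(\ref{norm}) for two maps $\Phi_j$. Equation (\ref{product}) gives $\pm\Phi_1\TrM\Phi_2\preceq\cY_1\TrM\cY_2$. By Eqs.~(\ref{two}) and (\ref{M1}),
\[
\fl\cF(\Delta)\cY_1\TrM\cY_2\preceq2x_1\cF(\Delta)\,\iota\TrM\cY_2\preceq Cx_1\cF(\Delta)\cY_2\preceq Cx_1x_2\,\cF(\Delta)\cW .
\]
Therefore
\begin{equation}\label{bilinear}
\|\Phi_1\TrM\Phi_2\|_\Delta\le C\|\Phi_1\|_\Delta\|\Phi_2\|_\Delta .
\end{equation}

Let $\cQ=\cI-\iota\TrM$, and let $\mathbb{V}_0$ consist of the maps in $\mathbb{V}$ with $\TrM\Phi=0$. By Eqs.~(\ref{Gbound}) and (\ref{bilinear}), $\cQ\cG$ acts on $\mathbb{V}_0$ with norm at most $C$. So does $e^{\cQ\cG s}$ for $0\le s\le1$. On the space of all maps with $\TrM\Phi=0$, and in the ordinary norm, $\cQ\cG$ is an $O(\epsilon)$ perturbation of $\cD$. Its eigenvalues there have real part at most $-\gamma$ for small $\epsilon$. Lemma \ref{ode}(ii) now gives
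\begin{equation}\label{decay}
\|e^{\cQ\cG s}\Phi\|_\Delta\le Ce^{-\gamma s/2}\|\Phi\|_\Delta\qquad(\Phi\in\mathbb{V}_0,\ s\ge0).
\end{equation}

We can now follow the map $\cA(t)$ that reconstructs the state of $SM$ from that of $S$, as in the time-convolutionless method \cite{petruccione}. We define it by the Riccati equation
\begin{equation}\label{riccati}
\dot{\cA}=\cL\cA-\cA\,\TrM(\cL\cA),\qquad\cA(0)=\iota .
\end{equation}
Write $\cA=\iota+\cX$ with $\TrM\cX=0$. Since $\TrM\cA=\cI$, replacing $\cL$ with $\cG$ in both terms leaves Eq.~(\ref{riccati}) unchanged. The equation thus reads
\begin{equation}\label{Xeq}
\dot{\cX}=\cQ\cG\cX+\cQ\cG\iota-\cX\,\TrM(\cG\iota+\cG\cX),\qquad\cX(0)=0 .
\end{equation}
By the estimates above, this is a differential equation in the finite-dimensional space $\mathbb{V}_0$. Let $u(t)=\max_{[0,t]}\|\cX\|_\Delta$ on its interval of existence. Duhamel's formula and Eqs.~(\ref{Gbound})--(\ref{decay}) give
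\begin{equation}
u\le C_2\left(\sqrt\kappa+\sqrt\kappa\,u+u^2\right),
\end{equation}
where $C_2$ depends only on $\cD$ and $d$. For small $\kappa$, the value $u=2C_2\sqrt\kappa$ violates this inequality. As $u$ is continuous and $u(0)=0$, it never reaches that value. The solution therefore exists for all $t\ge0$, and
\begin{equation}\label{Xsmall}
\|\cX(t)\|_\Delta\le2C_2\sqrt\kappa .
\end{equation}

Let $\hat\Lambda(t)$ solve the linear equation $d\hat\Lambda/dt=\TrM(\cL\cA)\hat\Lambda$ with $\hat\Lambda(0)=\cI$. It is invertible at all times. By Eq.~(\ref{riccati}), the derivative of $\cA\hat\Lambda$ is $\cL\cA\hat\Lambda$, so $\cA(t)\hat\Lambda(t)=\cF(t)\iota$. Tracing out $M$ shows that $\hat\Lambda=\Lambda$. Hence $\Lambda(t)$ is invertible and
\begin{equation}
\cV(t+\Delta,t)=\TrM\,\cF(\Delta)\cA(t)=\Lambda(\Delta)+\TrM\,\cF(\Delta)\cX(t).
\end{equation}
Equations (\ref{norm}), (\ref{Xsmall}) and (\ref{two}) then give
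\begin{equation}
\pm\left[\cV(t+\Delta,t)-\Lambda(\Delta)\right]\preceq4C_2\sqrt\kappa\,\Lambda(\Delta).
\end{equation}
We choose $c_*\ge16C_1C_2^2$ large enough that $\theta\le1$ implies $\Delta\ge1$ and all the smallness conditions used above. This proves Theorem \ref{main}.

The result extends to $t\to\infty$. For $h>0$, the difference $D(t)=\cX(t+h)-\cX(t)$ satisfies $\|\dot D-\cQ\cG D\|_\Delta\le C\sqrt\kappa\,\|D\|_\Delta$. For small $\kappa$, Eq.~(\ref{decay}) and Gronwall's inequality give $\|D(t)\|_\Delta\le Ce^{-\gamma t/4}$, uniformly in $h$. Thus $\cA(t)$ converges to a stationary solution of Eq.~(\ref{riccati}):
\begin{equation}\label{inv}
\cL\cA_\infty=\cA_\infty\cL_\infty,\qquad\cL_\infty=\TrM(\cH\cA_\infty)=O(\epsilon).
\end{equation}
This is the invariance condition that defines all-order adiabatic elimination in the partial-trace parametrization \cite{azouit,tokieda}. Since $\cV(t+\Delta,t)\to e^{\cL_\infty\Delta}$, the exact slow semigroup also obeys Eq.~(\ref{result}). It is CPT for all $\Delta\ge2c_*/\Gamma$, even when $\cL_\infty$ is not of Lindblad form.

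\section{Including other memory mechanisms}\label{other}

We now replace the reset with a general damping, as in Eq.~(\ref{general}). The memory still starts in its steady state $\eta$.

\begin{theorem}\label{dichotomy}
Let $\cD$ be a relaxing Lindblad generator on a finite-dimensional memory, with $\eta$ of full rank.

(a) Suppose that only multiples of the identity commute with all the $L_a$. Then the conclusion of Theorem \ref{main} holds for every Lindblad generator $\cH$ with $\|R\|\le g$, with $c_*$ depending only on $\cD$ and $d$.

(b) Otherwise, for $d=3$ and all $g,\Gamma,\Delta>0$, there are a Hamiltonian with $\|H\|\le g$ and a time $t$ for which $\cV(t+\Delta,t)$ exists and is not a positive map.
\end{theorem}

For instance, a spin with both emission and absorption falls under (a). A driven qubit with spontaneous emission alone falls under (b).

{\it Proof of (a).} We only need to establish Eqs.~(\ref{M1}) and (\ref{M2}) for small $\epsilon$. For an operator $X$ on $SM$, let
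\begin{equation}
|X|=\inf\{x\ge0:\ \cF(1)\Ad_X\preceq x^2\cF(1)\}.
\end{equation}
The defining inequality then holds for all $\cF(t)$ with $t\ge1$. The quantity $|X|$ is submultiplicative, is subadditive by Eq.~(\ref{CS}), and is at least $\|X\|$ by trace preservation. We claim that $|E_{jk}|\le C$ for the matrix units $E_{jk}=\ket{j}\!\bra{k}$ of $M$.

Equation (\ref{fast}) gives $|L_a|\le C$. By Eq.~(\ref{fastint}),
\[
\cF(1)\,\Ad_{e^{Zs}Xe^{-Zs}}\preceq|X|^2\cF(1+s)\,\Ad_{e^{-Zs}}\preceq|X|^2e^{Cs}\cF(1).
\]
Lemma \ref{ode}(i) therefore gives $|[Z,X]|\le C|X|$.

Next, the $L_a$ and their iterated commutators with $G$ generate, with the identity, all operators on $M$. To see this, expand $e^{\cD t}\Ad_{e^{-Gt}}$ in a Dyson series. Its Kraus operators are products of the $e^{Gs}L_ae^{-Gs}$, and so lie in the generated algebra. For large $t$ its Choi matrix is positive definite, because $\cD$ relaxes to a state of full rank. These Kraus operators therefore span all operators on $M$.

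Any fixed operator $B$ on $M$ is thus a polynomial in the $L_a$ and their iterated commutators with $G$. Replacing $G$ with $Z$ in this polynomial gives an operator $\tilde B$ on $SM$ with
\begin{equation}\label{approx}
|\tilde B|\le C,\qquad\|\tilde B-B\|\le C\epsilon .
\end{equation}
It remains to remove the error in Eq.~(\ref{approx}). This is where the hypothesis enters.

Introduce a copy $M'$ of $M$, with copies $L_a'$ of the jump operators, and let $\hat S$ swap $M$ and $M'$. Regard an operator $Y$ on $SMM'$ as a matrix whose entries are operators on $SM$, and let $|Y|$ be the largest value of $|\cdot|$ on its entries. Put
\begin{equation}
\cT_aY=L_aY-YL_a',\qquad\cT_a'Y=L_a'Y-YL_a .
\end{equation}
These all vanish exactly when $Y\hat S$ commutes with every $L_a$ and $L_a'$. By hypothesis, this means that $Y=U\otimes\hat S$ for some operator $U$ on $S$. Such $Y$ form the kernel of the positive semidefinite operator $\cS_0=\sum_a(\cT_a^\dagger\cT_a+\cT_a'^\dagger\cT_a')$, where adjoints refer to the Hilbert-Schmidt product.

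Define $\cS$ by replacing each $L_a^\dagger$ in $\cT_a^\dagger$ and $\cT_a'^\dagger$ with its approximant from Eq.~(\ref{approx}). Then $|\cS Y|\le C|Y|$ and $\cS=\cS_0+O(\epsilon)$. Moreover, $\cS$ still vanishes on $\ker\cS_0$. For small $\epsilon$, this kernel accounts for all the eigenvalues of $\cS$ near zero, and the other eigenvalues $\lambda$ are bounded away from zero. The product
\[
\mathcal{P}=\prod_{\lambda\ne0}(1-\cS/\lambda),
\]
taken with algebraic multiplicities, is therefore a projector onto $\ker\cS_0$. It is bounded by $C$ both for $|\cdot|$ and for the ordinary norm.

Apply $\mathcal{P}$ to $\sum_{jk}\tilde E_{jk}\otimes E_{kj}'=\hat S+O(\epsilon)$. The result is $U\otimes\hat S$, with $U=1+O(\epsilon)$ and $|U\otimes E_{jk}|\le C$. Summing over $j=k$ gives $|U|\le C$. By the Cayley-Hamilton theorem, $U^{-1}$ is a polynomial in $U$ with bounded coefficients, so $|U^{-1}|\le C$. Hence $|E_{jk}|\le C$, as claimed.

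In an eigenbasis of $\eta$, with eigenvalues $\eta_j$, we have $\iota\TrM=\sum_{jk}\eta_j\Ad_{E_{jk}}$. This proves Eq.~(\ref{M1}).

For Eq.~(\ref{M2}), consider the map $B\mapsto{\rm Tr}(B\eta)1-B$ on operators of $M$. It vanishes whenever all the $[L_a,B]$ vanish, so it is a linear function of these commutators. Since $\TrM(W\eta)=1$, it follows that
\[
1-W=\sum_iB_i[L_{a_i},W]B_i'
\]
for a fixed finite family of operators $B_i,B_i'$ on $M$. As $\eta$ has full rank, $\Ad_{B_i'}\iota\preceq C\iota$. Hence $\Ad_{1-W}\iota\preceq C\sum_i\Ad_{B_i}\cN$. The bounds $|B_i|\le C$ and Eq.~(\ref{slow}) give Eq.~(\ref{M2}). \hfill$\square$

\medskip
{\it Proof of (b).} Choose $Y\ne0$ on $M$ that commutes with all the $L_a$ and has ${\rm Tr}(Y\eta)=0$. Define $B$ by $B\eta=-\cD(Y\eta)$. Then $B\ne0$ and ${\rm Tr}(B\eta)=0$. The function
\begin{equation}
\chi(\omega)=\int_0^\infty ds\,e^{-i\omega s}\,{\rm Tr}\left[B^\dagger e^{\cD s}(B\eta)\right]
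\end{equation}
is rational and vanishes at infinity. It is not identically zero, since ${\rm Tr}(B^\dagger B\eta)>0$. Thus $\chi(\omega)\ne\chi(0)$ for all small $\omega\ne0$. Also, $\chi(0)={\rm Tr}(B^\dagger Y\eta)=-{\rm Tr}[Y\cD(\eta Y^\dagger)]$. The trace of Eq.~(\ref{diss}), with $W=Y$ and $\sigma=\eta$, then gives ${\rm Re}\,\chi(0)=0$.

Take a qutrit with
\begin{equation}
H=\omega\ket{2}\!\bra{2}+\lambda\left[(\ket{1}+\ket{2})\bra{0}\otimes B+{\rm H.c.}\right].
\end{equation}
We use the interaction picture with respect to the first term, which only composes $\cV$ with unitary channels. Let $\lambda H_1(t)$ be the second term in this picture. At fixed $t$ we have $\Lambda(t)=\cI+\lambda^2\Lambda_2(t)+O(\lambda^3)$, where
\[
\dot\Lambda_2(t)\rho=-\int_0^tds\,\TrM\left[H_1(t),e^{\cD s}[H_1(t-s),\rho\otimes\eta]\right].
\]
Put $\omega_1=0$ and $\omega_2=\omega$. The block of $\cV(t+\Delta,t)(\ket{0}\!\bra{0})$ on the levels $j,k\in\{1,2\}$ is $\lambda^2r_{jk}+O(\lambda^3)$, with
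\begin{equation}
r_{jk}=\left[\chi(\omega_j)+\chi(\omega_k)^*\right]\int_t^{t+\Delta}ds\,e^{i(\omega_j-\omega_k)s}+o(1)\qquad(t\to\infty).
\end{equation}
As $t\to\infty$, $r_{11}\to0$ and $r_{22}$ stays bounded, while $|r_{12}|\to|\chi(\omega)-\chi(0)|\,|2\sin(\omega\Delta/2)/\omega|$. Choose first a small $\omega\ne0$ and then a large $t$, so that $\det r<0$. For small $\lambda\ne0$, the output then has a negative eigenvalue. \hfill$\square$

\section{Propagator for Jaynes-Cummings coupling}\label{JC}

We return to the swap model to show that the conditions of Theorem \ref{main} are needed. Take qubit ancillas in $\ket{0}$ and a $d$-level ladder, with
\begin{equation}
H=g\left(\sum_{n=1}^{d-1}\ket{n-1}_S\!\bra{n}\otimes\ket{1}_M\!\bra{0}+{\rm H.c.}\right).
\end{equation}
For $d=2$ this is the case solved in \cite{CG}. There, $\Lambda(t)$ multiplies the coherence by $\beta_1(t)$ and the excited population by $\beta_2(t)$. In our units, their Laplace transforms are
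\begin{equation}\label{betas}
\tilde\beta_1(s)=\left[s+\frac{\epsilon^2}{s+1}\right]^{-1},\qquad\tilde\beta_2(s)=\left[s+\frac{2\epsilon^2(s+1)}{(s+1)^2+2\epsilon^2}\right]^{-1}.
\end{equation}

{\it A lower bound on $\Gamma/g$ is necessary.} For $\Gamma<2g$, the function $\beta_1$ oscillates and has isolated zeros. At such a zero $t_0$, the map $\Lambda(t_0)$ erases the coherence, which later reappears. No linear propagator from $t_0$ to $t_0+\Delta$ exists, except for a discrete set of $\Delta$.

{\it The power $(\Gamma\Delta)^{-1/2}$ in Eq.~(\ref{theta}) is optimal.} Let $v=\beta_1(t+\Delta)/\beta_1(t)$, and suppose that Eq.~(\ref{result}) holds with some $\theta$. In the Choi matrix of $\Lambda(\Delta)$, the vectors $\ket{00}$ and $\ket{11}-\beta_1(\Delta)\ket{00}$ have expectation values $1$ and $\beta_2(\Delta)-\beta_1(\Delta)^2$. In the Choi matrix of $\cV-\Lambda(\Delta)$, the element between them is $v-\beta_1(\Delta)$. Hence
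\begin{equation}\label{test}
|v-\beta_1(\Delta)|\le\theta\left[\beta_2(\Delta)-\beta_1(\Delta)^2\right]^{1/2}.
\end{equation}
For $t\to\infty$, the slow pole of $\tilde\beta_1$ gives $v=1-\epsilon^2\Delta+O(\epsilon^4)$. We expand Eq.~(\ref{betas}) in $\epsilon$ and omit from the coefficients terms that are exponentially small in $\Delta$:
\begin{eqnarray}
\beta_1(\Delta)=1-\epsilon^2(\Delta-1)+\epsilon^4(\Delta^2/2-2\Delta+3)+O(\epsilon^6),\nonumber\\
\beta_2(\Delta)=1-2\epsilon^2(\Delta-1)+\epsilon^4(2\Delta^2-4\Delta)+O(\epsilon^6).\nonumber
\end{eqnarray}
To leading order, $\beta_1-v=\epsilon^2$ and $\beta_2-\beta_1^2=\epsilon^4(2\Delta-7)$. In the limit $\epsilon\to0$, Eq.~(\ref{test}) thus forces $\theta\ge[1+o(1)](2\Gamma\Delta)^{-1/2}$ for large $\Gamma\Delta$.

{\it The time scale $1/\Gamma$ is optimal, and $c_*$ grows with $d$.} On the populations of the ladder, $\cE(t)=1+\sin^2(\epsilon t)(P-1)$, where the stochastic matrix $P$ sends level $n$ to $\max(n-1,0)$. With $z=2\epsilon^2(P-1)$, the Laplace transform of Eq.~(\ref{ME}) gives, on populations,
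\begin{equation}
\tilde\Lambda(s)=\frac{(s+1)^2+4\epsilon^2+z}{s\left[(s+1)^2+4\epsilon^2\right]-z}.
\end{equation}
For small $\epsilon$ and $z$, there are two poles near $-1$ and one pole $s_\epsilon(z)$ near zero. The latter is analytic in $(\epsilon^2,z)$ and has residue near one. Hence $\cV(t+\Delta,t)\to e^{s_\epsilon(z)\Delta}$ on populations as $t\to\infty$.

At $\epsilon=0$ the pole solves $s=z/(1+s)^2$. Writing $[z^k]$ for the coefficient of $z^k$, Lagrange inversion gives
\begin{equation}
[z^k]\,e^{s_0(z)\Delta}=\frac{\Delta}{k}\,[s^{k-1}]\,\frac{e^{s\Delta}}{(1+s)^{2k}}=\frac{\Delta}{k!}\left\langle(\Delta-\xi)^{k-1}\right\rangle .
\end{equation}
Here $\xi$ is a gamma-distributed variable of shape $2k$, for which $\langle e^{-s\xi}\rangle=(1+s)^{-2k}$. The entry of $z^m$ from level $k$ to level $0$ vanishes for $m<k$ and equals $(2\epsilon^2)^k$ for $m=k$. Therefore, for $1\le k\le d-1$,
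\begin{equation}\label{neg}
\fl\lim_{t\to\infty}\bra{0}\cV(t+\Delta,t)(\ket{k}\!\bra{k})\ket{0}=(2\epsilon^2)^k\,\frac{\Delta}{k!}\left\langle(\Delta-\xi)^{k-1}\right\rangle+O(\epsilon^{2k+2}).
\end{equation}
For $0<\Delta<2k$, all cumulants of $\xi-\Delta$ are positive, and so are all its moments. For even $k$ and small $\epsilon$, the transition probability in Eq.~(\ref{neg}) is then negative.

Already for a qutrit, positivity thus fails at any fixed $\Gamma\Delta<4$ when the coupling is weak enough. Taking the largest even $k\le d-1$ shows that the constant in Theorem \ref{main} satisfies
\begin{equation}
c_*\ge2(d-2).
\end{equation}

\section{Conclusions}\label{conc}

We have extended the complete positivity of the incoherent swap CM from the initial time to all starting times. For any coupling that is weak compared with $\Gamma$, and at any temperature, the exact dynamics is CP-divisible at a resolution of a fixed number of memory times. JC couplings show that this scale cannot be reduced. Among finite memories with a full-rank steady state, the property holds precisely for those whose jump operators have a trivial commutant. For these, the loss of complete positivity in all-order adiabatic elimination is confined to intervals of the order of the memory time.

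Our constant $c_*$ comes from compactness arguments, and we have not determined its growth with dimension beyond the linear lower bound. Infinite-dimensional ancillas, and a full criterion for memories with a rank-deficient steady state, remain open.

\section*{References}
\begin{thebibliography}{99}
\bibitem{petruccione} Breuer H-P and Petruccione F 2002 {\it The Theory of Open Quantum Systems} (Oxford: Oxford University Press)
\bibitem{RHP} Rivas \'A, Huelga S F and Plenio M B 2010 {\it Phys. Rev. Lett.} {\bf 105} 050403
\bibitem{BLP} Breuer H-P, Laine E-M and Piilo J 2009 {\it Phys. Rev. Lett.} {\bf 103} 210401
\bibitem{review} Ciccarello F, Lorenzo S, Giovannetti V and Palma G M 2022 {\it Phys. Rep.} {\bf 954} 1
\bibitem{CPG} Ciccarello F, Palma G M and Giovannetti V 2013 {\it Phys. Rev.} A {\bf 87} 040103(R)
\bibitem{CG} Ciccarello F and Giovannetti V 2013 {\it Phys. Scr.} {\bf T153} 014010
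\bibitem{vacchini} Vacchini B 2013 {\it Phys. Rev.} A {\bf 87} 030101(R); Vacchini B 2016 {\it Phys. Rev. Lett.} {\bf 117} 230401
\bibitem{budini} Budini A A 2013 {\it Phys. Rev.} A {\bf 88} 032115
\bibitem{LCP} Lorenzo S, Ciccarello F and Palma G M 2016 {\it Phys. Rev.} A {\bf 93} 052111
\bibitem{CK} Chru\'sci\'nski D and Kossakowski A 2016 {\it Phys. Rev.} A {\bf 94} 020103(R)
\bibitem{pang} Pang S, Brun T A and Jordan A N, Abrupt transitions between Markovian and non-Markovian dynamics in open quantum systems, arXiv:1712.10109
\bibitem{bernardes} Bernardes N K, Carvalho A R R, Monken C H and Santos M F 2017 {\it Phys. Rev.} A {\bf 95} 032117
\bibitem{azouit} Azouit R, Chittaro F, Sarlette A and Rouchon P 2017 {\it Quantum Sci. Technol.} {\bf 2} 044011
\bibitem{tokieda} Tokieda M, Elouard C, Sarlette A and Rouchon P, Complete positivity violation of the reduced dynamics in higher-order quantum adiabatic elimination, arXiv:2303.04495
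\bibitem{burgarth} Burgarth D, Facchi P, Nakazato H, Pascazio S and Yuasa K 2021 {\it Phys. Rev.} A {\bf 103} 032214
\bibitem{grigoletto} Grigoletto T, Sarlette A, Ticozzi F and Viola L, Approximate reduced Lindblad dynamics via algebraic and adiabatic methods, arXiv:2603.11982
\bibitem{coarse} Schaller G and Brandes T 2008 {\it Phys. Rev.} A {\bf 78} 022106; Farina D and Giovannetti V 2019 {\it Phys. Rev.} A {\bf 100} 012107
\bibitem{eventual} Szczygielski K and Chru\'sci\'nski D 2024 Eventually entanglement breaking divisible quantum dynamics {\it J. Phys. A: Math. Theor.} {\bf 57}
\bibitem{borwein} Borwein P and Erd\'elyi T 1995 {\it Polynomials and Polynomial Inequalities} (New York: Springer)
\bibitem{lindblad} Lindblad G 1976 {\it Commun. Math. Phys.} {\bf 48} 119
\end{thebibliography}

\end{document}
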